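# Beyond the Generalized Boltzmann Equation: The Logarithmic Density Correction for Magnetotransport in the 2D Lorentz Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged particle moving among random hard disks of radius $a$ in a perpendicular magnetic field obeys, in the Grad limit, a generalized Boltzmann equation with memory. We determine the first correction to this description. It is of order $a\log(1/a)$ and is given by an explicit collision operator, a sum over the scattering angles that are rational multiples of $2\pi$. We prove that the remainder is $O(a)$, with polynomial growth in time, at every nonzero field and for both overlapping and non-overlapping disks. This gives the optimal rate of convergence and the leading density correction to the damped magnetoconductivity.

## I. Introduction

The Lorentz model [1] is one of the few mechanical systems in which kinetic theory can be checked against exact results. Without external fields, its Grad limit is the linear Boltzmann equation [2,3]. Van Leeuwen and Weijland [4] found by formal resummation that in two dimensions the first density correction contains a logarithm.

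A magnetic field changes the limit itself, because the particle keeps returning to the disk it has just hit. Bobylev, Maaø, Hansen and Hauge [5] proposed a generalized Boltzmann equation for this situation. Bobylev, Hansen, Piasecki and Hauge [6] derived it from the Liouville equation under an unproved averaging assumption.

Nota, Saffirio and Simonella [7] proved convergence for Poisson scatterers and left the corrections open. Nota, Nowak and Saffirio [8] bounded the $L^1$ error by $Ca^{1/2}t^2$. Lutsko and Tóth [9] coupled the particle to a Markovized process for times $o(1/(a|\log a|))$ and deduced an invariance principle. These works bound the error without identifying it. Finite densities have also been studied numerically [10] and, at weak fields, by diagrammatic methods [11]. Here we identify the leading error and prove the resulting expansion.

We take the speed and the cyclotron radius to be 1, so that the period is $2\pi$, and identify the plane with $\mathbb C$. A phase point is $\zeta=(x,v)$, and free motion is $\dot x=v$, $\dot v=iv$. The disks have density $n=\nu/(2a)$, where the collision frequency $\nu>0$ is fixed. Their centers form either a Poisson process or the equilibrium gas of non-overlapping disks. Let $X(t)$ be the phase point at time $t$, and put
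$$\mathcal P^a_t\varphi(\zeta)=\mathbb E\,[\varphi(X(t))\mid X(0)=\zeta,\ x\text{ is not covered}].$$

Let $\Phi_s$ denote composition with the free flow, $\mathcal A$ its generator, and $Q_\theta\varphi(x,v)=\varphi(x,e^{i\theta}v)$. The impact parameter $b\in(-1,1)$ produces the scattering angle $\theta(b)=2\arccos b$. The generalized Boltzmann equation is
$$(\partial_t+\mathcal A)f^G(t)=\nu\sum_{k=0}^{\lfloor t/2\pi\rfloor}e^{-2\pi\nu k}\int_{-1}^1\frac{db}2\,(Q_{\theta(b)}-1)\,Q_{k\theta(b)}f^G(t-2\pi k),\tag{1}$$
where the particles that have not collided by time $2\pi$ are removed from $f^G$ at that time.

Equation (1) describes the following process $Z$ [7]. Take *trial collisions* $(t_m,b_m)$, $m\ge1$, forming a Poisson process of intensity $\frac\nu2\,dt\,db$ on $(0,\infty)\times(-1,1)$. If $t_1>2\pi$, the particle circles forever. Otherwise its velocity is rotated by $\theta(b_m)$ at each time $t_m+2\pi k<t_{m+1}$, $k\geq0$. We write $\mathcal P^0_t\varphi(\zeta)=\mathbb E\varphi(Z(t))$.

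The origin of the correction can be seen intuitively. The orbits around one disk form a rosette, and Eq. (1) fails if one of them accidentally meets the previous or the next disk. The chain "orbit center, disk, orbit center, disk" is a planar walk of three unit steps. The accident requires its end-to-end distance to be $1+O(a)$, and the density of a three-step walk has a logarithmic singularity exactly at distance 1 [12]. The singularity comes from collinear chains. For these, a multiple of the scattering angle lies in $\pi\mathbb Z$, and the two disks are either close together or one cyclotron diameter apart.

Accordingly, we call $r=(\theta,j,u,w)$ a *resonance* if $\theta\in(0,2\pi)$, $j\ge1$ is an integer, and one row of the following table applies. Here $q$ is the denominator of $\theta/2\pi$ in lowest terms, and $[\,\cdot\,]$ denotes an indicator.

| $j\theta \bmod 2\pi$ | $(u,w)$ | multiplicity $\mu_r(\beta,\beta')$ |
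|---|---|---|
| $0$ | $(\pi,\pi)$ | $2+2[j=q]$ |
| $0$ | $(0,2\pi)$ or $(2\pi,0)$ | $(1+\chi_2)\,[j=q]$ |
| $\pi$ | $(0,0)$ or $(2\pi,2\pi)$ | $1+[j=q/2]+\chi_3\,[j=3q/2]$ |

With $b=\cos(\theta/2)$ and $\beta,\beta'\in(-1,1)$,
$$\chi_2=\big[\,q\text{ odd, or }|4b-\beta-\beta'|>2\,\big],\qquad \chi_3=\big[|4b-2\beta+\beta'|>3\big]\,\big[|4b+\beta-2\beta'|>3\big].$$
Each resonance carries the measure
$$d\omega_r=\frac{\sin(\theta/2)}{16j}\,\mu_r(\beta,\beta')\,d\beta\,d\beta'.$$
For $\operatorname{Re}z>0$ put
$$\xi=e^{-2\pi(z+\nu)},\quad U_s=e^{-(z+\nu)s}\Phi_s,\quad T_\theta=(Q_\theta-1)(1-\xi Q_\theta)^{-1},\quad \bar T=\int_{-1}^1\frac{db}2\,T_{\theta(b)}.$$
Define $\mathcal G=(z-\mathcal A-\nu\bar T)^{-1}$ and
$$\mathcal K=\nu^2\sum_r\xi^{j-1}\int d\omega_r\,\big(T_{\theta(\beta)}U_u-\xi T_\theta\big)\,Q_{j\theta}\,\big(U_wT_{\theta(\beta')}-\xi T_\theta\big).\tag{2}$$
Let $\|\varphi\|$ be the supremum norm plus the Lipschitz constant.

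**Theorem.** *There are operators $\mathcal P^1_t$, independent of $a$ and given by Eq. (15), and positive constants $a_0(\nu)$, $C(\nu)$, $p$ with the following property. For either distribution of disks, all $a<a_0$, all $t\ge0$ and all bounded Lipschitz $\varphi$,*
$$\sup_\zeta\Big|\mathcal P^a_t\varphi-\mathcal P^0_t\varphi-a\log(1/a)\,\mathcal P^1_t\varphi\Big|\le Ca\,(1+t)^p\|\varphi\|.\tag{3}$$
*For $\operatorname{Re}z>0$, the Laplace transforms in $t$ are*
$$\widehat{\mathcal P}^0=\xi(z-\mathcal A)^{-1}+(1-\xi)\,\mathcal G,\qquad \widehat{\mathcal P}^1=\mathcal G\,\mathcal K\,\mathcal G.\tag{4}$$

The theorem also expands the one-particle density $f_1$ of Ref. [6]. The involution $\iota(x,v)=(\bar x,-\bar v)$ reverses the dynamics, and complex conjugation preserves the law of the disks. Liouville's theorem therefore gives
$$f_1(t)=\big(\mathcal P^a_t(f_1(0)\circ\iota)\big)\circ\iota .$$
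For bounded Lipschitz initial data, (3) thus expands $f_1(x,v,t)$ uniformly in $(x,v)$. If the data have compact support, the expansion also holds in $L^1$, since the speed is finite.

In Section II we construct the dynamics from the trial collisions. Section III reduces the problem to single encounters with a neighboring disk, and Section IV computes their distribution. Section V completes the proof and treats the conductivity. The collision geometry is derived in the Appendix.

## II. Construction of the Dynamics

Until Section V C the centers are Poisson distributed. The mechanical motion is then almost surely defined for all times, by the usual argument based on invariance of the Liouville measure.

Fix $t$, and fix $\varphi$ with $\|\varphi\|\le1$. Put $L=\lfloor t/\pi\rfloor+2$ and $\Lambda=C_0L$, where $C_0$ is a large absolute constant. The symbols $\lesssim$ and $O(\cdot)$ allow factors $C(\nu)L^{p}$ with an absolute exponent $p$. A plain $C$ in the proofs is absolute. Equation (15) will show that $|\mathcal P^1_t\varphi|\lesssim1$, so we may assume $a\le\Lambda^{-10}$.

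The Appendix gives the following facts.

- A cyclotron orbit meets a disk exactly when their centers are at distance $\rho(b)=(1+2ab+a^2)^{1/2}$ with $|b|<1$. The number $b$ is the impact parameter.
- The arc of the orbit inside the disk has half-width $\gamma(b)\le Ca$.
- Reflection rotates the velocity by $\theta(b)$. It rotates the orbit center about the disk center by $\vartheta(b)=\theta(b)-2\gamma(b)$.
- If undisturbed, the particle returns after a time $2\pi-2\gamma(b)$, with the same $b$.

Following Lutsko and Tóth [9], we drive two paths by the trial collisions. At time $t_m$ a *trial disk* is placed in front of the particle, touching it with impact parameter $b_m$.

The *mechanical rule* accepts this disk unless it meets the earlier path, and keeps all accepted disks. This rule produces the law of $X$. Indeed, the trial centers sweep out area $a\,db\,dt$, and $na=\nu/2$. Both constructions therefore give a consistent sequence of hit centers $c_1,\dots,c_m$ the weight $n^me^{-n|\mathcal T|}dc_1\cdots dc_m$, where $\mathcal T$ is the $a$-neighborhood of the path minus that of the starting point. This is Gallavotti's representation [2].

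The *Markovized rule* accepts every trial disk and keeps only the disk hit last. If $t_1>2\pi$ it accepts none. Call the resulting path $Y$. It is the process $Z$ with the return time $2\pi$ replaced by $2\pi-2\gamma(b_m)$. When $t_1>2\pi$ all three paths coincide, so all events and sums below are restricted to $t_1<2\pi$.

A *mismatch* is an instant at which the two rules disagree. Either a trial disk meets the earlier path (shadowing), or the particle reaches an old disk other than the one hit last (recollision). Up to the first mismatch, $X=Y$.

Put $t_0=0$ and $\tau_m=t_{m+1}-t_m$. *Leg* $m$ is the time interval $[t_m,t_{m+1})$. For the path $Y$ we use the following notation.

- The disk placed at time $t_m$ has center $c_m$, and $\vartheta_m=\vartheta(b_m)$, $\gamma_m=\gamma(b_m)$.
- The arc leading to $c_m$ is the *stem*. It lies on the orbit $\mathcal C_{m,0}$, and $\mathcal C_{m,k}$ is this orbit rotated about $c_m$ by $k\vartheta_m$.
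- Leg $m$ contains $k_m$ reflections and ends with an arc of length $\ell_m$; also $\ell_0=t_1$. Thus $\mathcal C_{m,k_m}=\mathcal C_{m+1,0}$.
- Seen from the center of this orbit, the angle from $c_m$ to $c_{m+1}$ is $u_m=\ell_m+\gamma_m+\gamma_{m+1}$.

A leg contains at most $L$ reflections before time $t$. We call $\tau_m$ *degenerate* if it lies within $\Lambda a$ of $2\pi\mathbb Z$. If $\tau_m\le t$ is not degenerate, the disks $m$ and $m+1$ are disjoint, and
$$k_m=1+\lfloor\tau_m/2\pi\rfloor,\qquad u_m=(\tau_m\bmod2\pi)+O(a).\tag{5}$$

Several estimates below concern indices $l\le m$ with $t_m\le t$ and are obtained by integrating over at most two waiting times. We always retain the condition that the other waiting times sum to at most $t$. Since $\sum_m m^k\,\mathbb P(t_{m-2}\le t)\lesssim1$ for fixed $k$, such estimates can be summed over the indices, even with polynomial weights. For example, a degenerate waiting time is completed before $t$ with probability $O(a)$.

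Let $V^a_{b,\ell}(s)\varphi(\zeta)$ be the expectation of $\varphi$ after time $s$ under the Markovized rule, starting at $\zeta$ a time $\ell$ after a reflection with parameter $b$. Let $V_{\theta,u}(s)$ be the same object for $Z$, starting a time $u\in[0,2\pi]$ after a rotation by $\theta$. For $u=2\pi$ the next rotation is immediate. Both operators are zero for $s<0$.

**Lemma 1.** *Let $u\in\{0,\pi,2\pi\}$, $s,s'\le t$, and $\eta=a+|\zeta-\zeta'|+|\theta(b)-\theta|+|\ell-u|+|s-s'|$. Then*
$$|V^a_{b,\ell}(s)\varphi(\zeta)-V_{\theta,u}(s')\varphi(\zeta')|\lesssim\big(\eta/\operatorname{dist}(s',\pi\mathbb Z)\big)^{1/2}.$$
*Moreover $\mathbb E\varphi(Y(t))=\mathbb E\varphi(Z(t))+O(a)$. If $t_m\le t$ and no earlier waiting time is degenerate, then $|Y(t_m-)-Z(t_m-)|\lesssim ma$.*

*Proof.* The first bound is trivial unless $\Lambda\eta<\operatorname{dist}(s',\pi\mathbb Z)$. In that case $s$ and $s'$ have the same sign, which we may take to be positive.

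Use the same trial collisions for both paths. Their scheduled reflection times then differ by at most $CL\eta$. With probability $1-O(\eta)$, no trial time is within $\Lambda\eta$ of a reflection scheduled by the preceding leg of $Z$, and $s'$ is not within $\Lambda\eta$ of any reflection of $Z$. For the initial leg, the latter condition holds by our assumption.

On this event the reflections of the two paths correspond one to one. Their angles agree, except on the initial leg, where they differ by at most $\eta$. Hence the velocities agree up to $O(\eta)$ at the final times, and at all earlier times outside a set of measure $O(\eta)$ per leg. Integration bounds the difference of the positions, and the expectations differ by $O(\eta)$.

The same argument with $\eta=a$, started at time zero, gives the other two statements. ∎

## III. Recollisions

### A. Neighboring disks

Consider a rosette about $c$ with impact parameter $b$ and angle $\vartheta=\vartheta(b)$. Let a second disk $c'$ have impact parameter $\beta$ relative to orbit $0$ and lie an angle $u$ before $c$ on that orbit. Let $B_j$ be its impact parameter relative to orbit $j$, and let $w_j\in[0,2\pi)$ be the angle by which it lies after $c$ on that orbit. Write $\alpha=j\vartheta$, $\rho=\rho(b)$ and $\rho'=\rho(\beta)$. The Appendix gives the exact formulas
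$$\rho(B_j)e^{iw_j}=\rho+e^{-i\alpha}(\rho'e^{-iu}-\rho),\tag{6}$$
$$B_j=\beta+\frac{4\rho}{\rho+\rho'}(b-\beta)\sin^2\frac\alpha2-\frac{4\rho\rho'}a\,\sin\frac\alpha2\,\sin\frac u2\,\cos\frac{u+\alpha}2.\tag{7}$$

Let $J(b,u,\beta)$ be the smallest $j\ge1$ with $|B_j|<1$, and define
$$E_m^-=\{J(b_{m+1},u_m,b_m)\le L\},\qquad E_m^+=\{J(b_m,u_m,b_{m+1})\le L\}.$$
If leg $m+1$ returns to $c_m$ before time $t$, then $E_m^-$ occurs. If $t_{m+1}\le t$ and the disk $c_{m+1}$ meets an orbit $\mathcal C_{m,k_m-j}$ with $1\le j\le k_m$, then $E_m^+$ occurs. The second situation is the mirror image of the first, so there $w_j$ is the angle by which $c_{m+1}$ lies *before* $c_m$.

Put
$$\delta(b)=\min_{1\le j\le L}|\sin j\vartheta(b)|,\qquad h(b)=\min(1,a/\delta(b)).$$
For uniform $b$ we have $\mathbb P(\delta\le x)\lesssim x$. Hence, for fixed $\sigma>0$ and an independent copy $h'$ of $h$,
$$\mathbb Eh\lesssim a\log\frac1a,\qquad \mathbb Eh^{1+\sigma}+\mathbb E\,h\delta^\sigma+a\,\mathbb E\delta^{-1/2}+\mathbb E\min(h,h')\lesssim a.\tag{8}$$
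The last term is bounded using $\min(h,h')\le a(\delta\delta')^{-1/2}$.

**Lemma 2.** *If $|B_j|<1$, then modulo $2\pi$ the angle $u$ lies within*
$$C\min\Big\{\frac a{|\sin\alpha|},\ \Big(\frac a{|\sin(\alpha/2)|}\Big)^{1/2}\Big\}\tag{9}$$
*of $0$ or of $\pi-\alpha$. In particular, $\{u:J\le L\}$ has measure $O(h)$.*

*Fix $\beta$ and $j\le L$. After removing a set of $(b,u)$ of measure $O(a)$, the set $\{u:|B_j|<1\}$ is covered by two arcs of length $O(h)$. On each arc $B_j$ is monotone and $du\lesssim h\,|dB_j|$.*

*Proof.* By (7), the product of $|\sin\frac u2|$ and $|\cos\frac{u+\alpha}2|$ is at most $Ca/|\sin\frac\alpha2|$. Their sum is at least $|\cos\frac\alpha2|$. The smaller of the two therefore satisfies both bounds in (9).

Suppose that $|\sin\frac\alpha2|\cos^2\frac\alpha2\ge C_1a$, with $C_1$ a large absolute constant. On the two arcs of half-width $Ca/|\sin\alpha|$ we then have $|\cos(u+\frac\alpha2)|\ge\frac12|\cos\frac\alpha2|$. Consequently
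$$|\partial_uB_j|=\frac{2\rho\rho'}a\Big|\sin\frac\alpha2\,\cos\Big(u+\frac\alpha2\Big)\Big|\ge\frac{|\sin\alpha|}{4a}.$$
In the remaining case, either $\alpha$ is within $Ca$ of $2\pi\mathbb Z$, or $\alpha$ is within $C\sqrt a$ of $\pi+2\pi\mathbb Z$ and (9) confines $u$ to a set of measure $C\sqrt a$. Both sets of $(b,u)$ have measure $O(a)$. ∎

Let $W$ be the number of events $E_m^\pm$ with $t_{m+1}\le t$ that occur, and let $H=\sum_{t_m\le t}h(b_m)$. Given the impact parameters, $E_m^\pm$ depends only on $\tau_m$. By Lemma 2, two events with different $m$ cost $\mathbb Eh^2$ or $(\mathbb Eh)^2$, while $E_m^+\cap E_m^-$ costs $\mathbb E\min(h,h')$. The terms of $HW$ and $H^2$ are bounded in the same way. Thus (8) gives
$$\mathbb E\,W(W-1)+\mathbb E\,HW+\mathbb EH^2\lesssim a.\tag{10}$$

### B. Remote disks

We need two facts about sums of independent, uniformly distributed unit vectors.

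- **Two steps.** The sum has density $(\pi^2|x|\sqrt{4-|x|^2})^{-1}$ on $|x|<2$, which lies in $L^{3/2}$. By Hölder's inequality, it falls within $\eta$ of a given unit circle with probability at most $C\eta^{1/3}$.
- **Five steps.** The characteristic function $J_0(|k|)^5$, where $J_0$ is the Bessel function, is integrable on $\mathbb R^2$. The density is bounded, so the same probability is at most $C\eta$.

These bounds persist, up to a constant, whenever the directions have a bounded joint density.

A *remote encounter* occurs if there are $l,m$ with $|l-m|\ge2$ and $t_l,t_m\le t$ such that the disk $c_l$ meets $\mathcal C_{m,k}$. Here $0\le k<k_m$ if $l>m$, and $1\le k\le L$ if $l<m$. Let $\mathcal B$ be the event that a remote encounter occurs or a degenerate waiting time is completed before $t$.

**Lemma 3.** *We have $\mathbb P(\mathcal B)\lesssim a$.*

*Proof.* We may assume that no waiting time is degenerate. Join the center of $\mathcal C_{m,k}$ to $c_l$ through $c_m$ and the intermediate orbit centers and disk centers. This chain has $2|l-m|+1\ge5$ steps, each of length $1+O(a)$. Up to signs and shifts by $\pi$, its first turning angle is $j\vartheta_m$ for some $1\le j\le L$. The later ones are alternately of the forms $u_{m'}$ and $k_{m'}\vartheta_{m'}$.

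Fix $j$. Using (5), replace the lengths by 1, each $\vartheta$ by $\theta$, and each $u_{m'}$ by $\tau_{m'}$. This changes the end-to-end distance by $O(a|l-m|^2)$.

Consider the first five turning angles, or all four if the chain has only five steps. They involve integration over two waiting times and at most three impact parameters. Given the other variables, they have a bounded joint density. Indeed, $\tau\bmod2\pi$ has a bounded density, and given the waiting times, so do the independent nonzero multiples of the angles $\theta(b_{m'})$. The rest of the chain depends only on the other variables.

Work in a frame attached to the sixth step, or apply a uniform random rotation if there is none. The five-step bound gives probability $O(a|l-m|^2)$. Now sum over $j$, $l$ and $m$. ∎

### C. The motion after a mismatch

For $m\ge1$ we define two events. Both include the requirement that $\tau_0,\dots,\tau_m$ are not degenerate.

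- $S_m$: we have $t_{m+1}\le t$, and the disk $c_{m+1}$ meets the stem or a completed orbit of leg $m$. Let $Y^{S,m}$ be the path $Y$ with trial collision $m+1$ deleted.
- $R_m$: during leg $m+1$ and before time $t$, the path $Y$ reaches the disk $c_m$. Let $Y^{R,m}$ be the path that is reflected at the first such instant and then follows the Markovized rule, keeping $c_m$.

We have $S_m\subset E_m^+$ and $R_m\subset E_m^-$. Outside $\mathcal B$, every mismatch of $Y$ before $t$ is of one of these two kinds. To see this, note that a trial disk can meet the current arc only if the waiting time is degenerate, and that every earlier arc lies on some $\mathcal C_{m,k}$ with $k<k_m$.

**Lemma 4.** *Each of the following has probability $O(a)$:*

1. *For some $m$, $S_m$ occurs and $Y^{S,m}$ has a mismatch before $t$.*
2. *For some $m$, $R_m$ occurs and $Y^{R,m}$ has a later mismatch before $t$.*

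*Proof.* (1) Apply the Mecke formula [13] to the deleted trial collision. By Lemma 2, the points whose insertion into leg $m$ produces $E_m^+$ have total intensity $O(h(b_m))$. The probability is therefore
$$\lesssim\mathbb E\big[H;\ Y\text{ has a mismatch before }t\big]\le\mathbb E\,HW+\mathbb EH^2+\mathbb P(\mathcal B)\lesssim a.$$
Here we used $H1_{\mathcal B}\le H^2+1_{\mathcal B}$, Eq. (10) and Lemma 3.

(2) Condition on the first $m$ trial collisions, on $k_m$ and on $b_{m+1}$. Write $h$ and $\delta$ for their values at $b_{m+1}$. We must integrate over $u=u_m$ and over the trial collisions after the recollision. The latter form an independent Poisson process, by the strong Markov property.

First discard the event that $|c_l-c_m|<a\delta^{-1/2}$ for some $l\le m+1$, $l\ne m$. A leg spends time $O(a\delta^{-1/2})$ within distance $2a\delta^{-1/2}$ of a given point. Integrating over $\tau_m$ if $l=m+1$, and over $\tau_{m-1}$ otherwise, shows by (8) that this event has probability $O(a)$. Discard also the exceptional set of Lemma 2.

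Fix the value $j$ of $J$ and one of the two arcs of Lemma 2. Use the new impact parameter $\beta'=B_j$ as integration variable. This costs a factor $O(h)$, after which $\beta'$ may be treated as uniform.

As $u$ varies over the arc, all old disks and orbits stay fixed or move by $O(h)$. The orbits of the new rosette about $c_m$ have centers
$$O'_k=c_m+e^{ik\theta(\beta')}\mathbf e+O(h),\qquad1\le k\le L,\tag{11}$$
with a fixed unit vector $\mathbf e$. A further mismatch requires one of four events.

*(a) An orbit of the new rosette meets an old disk $c_l\ne c_m$.* Let $d=|c_l-c_m|$, and let $\psi$ be the angle between $O'_k-c_m$ and $c_l-c_m$. The cosine rule gives $\cos\psi=d/2+O(a/d)$, and $a/d\le\delta^{1/2}$.

For $l<m$ the vector $c_l-c_m$ is fixed. For $l=m+1$ it is a fixed unit vector times $2\sin(u/2)e^{iu/2}+O(a)$. In both cases its length, and its direction modulo $\pi$, are constant up to $O(h+\delta^{1/2})$. Hence $|\cos(k\theta(\beta')+\text{const})|$ lies in a fixed interval of that size. The probability is $O(h^{1/2}+\delta^{1/4})$.

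*(b) The first new disk meets an old orbit.* By (11), its center is, up to $O(h)$, the point $c_m$ plus two unit steps. Their turning angles are $k\theta(\beta')$ and the next waiting time. For each $k$, the two-step bound gives $O(h^{1/3})$.

*(c) A new disk meets an orbit of the leg that it terminates.* This requires a degenerate waiting time or an event of type $E^+$. By Lemma 2 and (8), the probability is $O(a\log(1/a))$.

*(d) The rosette of a new disk meets an earlier disk, or a new disk other than the first meets an orbit traversed before the leg that it terminates.* In the first case, the orbit center is two unit steps from the center of the stem, up to $O(a)$. The turning angles are the preceding waiting time and a multiple of the new scattering angle. The earlier disks, and the at most $L$ possible stem centers, are fixed before these two variables are drawn.

In the second case, the disk is two unit steps from the starting point of the leg, up to $O(a)$. The turning angles are a multiple of that leg's scattering angle and its duration, and the orbit in question is fixed beforehand. In both cases the two-step bound gives $O(a^{1/3})$.

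The number of pairs of a disk and an orbit is at most a constant times $L$ times the square of the number of legs, so these bounds can be summed. Since $h\ge a$, the total is
$$\lesssim\mathbb E\big[h\,(h^{1/3}+\delta^{1/4})\big]\lesssim a.\qquad∎$$

Let $\mathcal B'$ be the union of $\mathcal B$, $\{W\ge2\}$ and the two events of Lemma 4. Then $\mathbb P(\mathcal B')\lesssim a$. Outside $\mathcal B'$, at most one of the events $S_m,R_m$ occurs. On $[0,t]$ the path $X$ then equals the corresponding modified path, or equals $Y$ if none occurs. Since $W1_{\mathcal B'}\le1_{\mathcal B'}+W(W-1)$, Eq. (10) and Lemma 1 give
$$\begin{aligned}\mathcal P^a_t\varphi-\mathcal P^0_t\varphi={}&\sum_m\mathbb E\big[\varphi(Y^{R,m}(t))-\varphi(Y(t));R_m\big]\\&+\sum_m\mathbb E\big[\varphi(Y^{S,m}(t))-\varphi(Y(t));S_m\big]+O(a).\end{aligned}\tag{12}$$

## IV. Rational Scattering Angles

Both sums in (12) are integrals over the set $\{J\le L\}$. We now evaluate such integrals. In this section a resonance is written $r=(\theta,j,u_*,w_*)$.

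**Lemma 5.** *Fix $\beta\in(-1,1)$. Let $F(b,u)$ and $F_0(r,\beta')$ be bounded by $M$, with $F=0$ when $J>L$. Suppose that on $\{J\le L\}$, outside a set of $(b,u)$ of measure $O(a)$,*
$$|F(b,u)-F_0(r,\beta')|\le M\big(a+|\vartheta(b)-\theta|+|u-u_*|+|w_J-w_*|+|B_J-\beta'|\big)^{1/4}\tag{13}$$
*for all $\beta'\in(-1,1)$ and all resonances with $j=J$. Then, uniformly in $\beta$,*
$$\int_{-1}^1\frac{db}2\int_0^{2\pi}du\,F=a\log\frac1a\sum_{r:\,j\le L}\frac{\sin(\theta/2)}{8j}\int_{-1}^1d\beta'\,\mu_r(\beta,\beta')F_0(r,\beta')+O(aM).$$

*Proof.* Change variables using $\frac12|db|=\frac14(\sin\frac\vartheta2+O(a))\,d\vartheta$. Sets of measure $O(a)$ may be discarded throughout.

**Localization.** The points $\theta\in[0,2\pi]$ with $j\theta\in\pi\mathbb Z$ for some $j\le L$ are at least $\pi/L^2$ apart. By Lemma 2 it suffices to consider $\vartheta=\theta+\varepsilon$ with $\theta$ one of these points and $|\varepsilon|\le\Lambda^{-3}$. By the same lemma we may discard the set where an orbit with $j\theta\notin\pi\mathbb Z$ meets $c'$. Call $j$ *parallel* if $j\theta\equiv0$ and *antiparallel* if $j\theta\equiv\pi \pmod{2\pi}$.

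Put $\lambda=a/|\varepsilon|$. For given $\varepsilon$, the relevant values of $u$ have measure $O(\min(1,\lambda))$. The points $\theta=0,2\pi$ contribute $O(aM)$, since the weight there is $O(|\varepsilon|+a)$. We also discard $|\varepsilon|<\Lambda^2a$, the range $\sqrt a<|\varepsilon|<\Lambda\sqrt a$, and $\operatorname{dist}(u,2\pi\mathbb Z)<\Lambda a$. Two ranges remain:
$$\text{I: }\ \Lambda^2a\le|\varepsilon|\le\sqrt a,\qquad\quad\text{II: }\ \Lambda\sqrt a\le|\varepsilon|\le\Lambda^{-3}.$$
Let $\eta=\lambda+|\varepsilon|+\min(\varepsilon^2/a,\,a/\varepsilon^2)$. For each range and each sign of $\varepsilon$,
$$\int\lambda\,d\varepsilon=\tfrac12a\log\frac1a+O(a),\qquad\int\lambda\,\eta^{1/4}d\varepsilon=O(a).\tag{14}$$

**Reduction to affine functions.** Below we cover the relevant $u$ by disjoint windows of half-width $\Lambda\lambda$, each with a coordinate $y$ such that $|du|=\lambda|dy|$. In each window, Taylor expansion of (7) shows that every relevant $B_j$ is within $O(\eta)$ of an affine function of $y$ with slope $\pm j$.

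Replacing the $B_j$ by these functions changes $J$ only where one of them is within $O(\eta)$ of $\pm1$. That set has $y$-measure $O(\eta)$. Elsewhere we take $\beta'$ to be the value of the $J$th affine function, so that $|dy|=|d\beta'|/J$.

Equation (6) determines $w_*$. If $u$ is near $\pi$ and $j$ is parallel, then $w_j=\pi+O(\eta)$. If $u$ is small modulo $2\pi$, then $w_j\equiv-u\cos\alpha$ with error at most $C(u^2+a)$. This yields the pairs $(0,2\pi),(2\pi,0)$ for parallel $j$, and $(0,0),(2\pi,2\pi)$ for antiparallel $j$.

By (13) and (14), replacing $F$ by $F_0$ and the weight by $\frac14\sin\frac\theta2$ costs $O(aM)$. Each complete occurrence of a resonance, in one range and for one sign of $\varepsilon$, then contributes
$$a\log\frac1a\cdot\frac{\sin(\theta/2)}{8j}\int F_0\,d\beta'.$$
It remains to show that the number of occurrences is $\mu_r$.

**Range I.** By (9), antiparallel hits occupy $u$-measure $O(\sqrt a)$. Their total measure is $O(a)$, and we discard them. Since $|\varepsilon|\le\lambda$, all parallel hits lie in two windows, centered at $u\equiv0$ and $u=\pi$. Put $y=-\varepsilon u/a$ in the first, with $u$ reduced to $(-\pi,\pi)$, and $y=\varepsilon(u-\pi)/a$ in the second. In both,
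$$B_j=\beta+jy+O(\eta),\qquad j=q,2q,\dots$$
An arithmetic progression that starts in $(-1,1)$ cannot leave and return, so $J=q$.

The window at $\pi$ gives two occurrences of $(\pi,\pi)$, one for each sign of $\varepsilon$. In the window at $0$, each $y$ arises once with $u>0$ and once with $u<0$, according to the sign of $\varepsilon$. This gives one occurrence each of $(0,2\pi)$ and $(2\pi,0)$.

**Range II.** Now $\Lambda\lambda\le|\varepsilon|/\Lambda$. The window at $0$ and the windows at $\pi-j\vartheta$, one for each parallel or antiparallel $j$, are therefore pairwise disjoint.

In the window at $\pi-j\vartheta$, Lemma 2 shows that only orbit $j$ can meet $c'$. Put $u=\pi-j\vartheta+\lambda y$ and $b_*=\cos(\theta/2)$. Up to $O(\eta)$, Eq. (7) gives $B_j=\beta\pm jy$ for parallel $j$, and $B_j=2b_*-\beta\pm jy$ for antiparallel $j$. Every parallel $j$ thus gives two occurrences of $(\pi,\pi)$. For antiparallel $j$ the window is centered at $u\equiv-j\varepsilon$, so the two signs of $\varepsilon$ give one occurrence each of $(0,0)$ and $(2\pi,2\pi)$.

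In the window at $0$, with $y=-\varepsilon u/a$,
$$B_j=\beta+jy+O(\eta)\quad(\text{parallel}),\qquad B_j=2b_*-\beta-jy+O(\eta)\quad(\text{antiparallel}).$$
Again each $y$ arises once on each side of $u\equiv0$. If $q$ is odd, there are no antiparallel $j$, and $J=q$ as before.

If $q$ is even, write $j=kq/2$ and $\tilde y=qy/2$. Orbit $j$ hits when $\beta+k\tilde y$ lies in $(-1,1)$ for even $k$, or in $(2b_*-1,2b_*+1)$ for odd $k$. There are four cases.

- A hit with $k=1$ is always the first.
- For $k=2$ we have $\tilde y=(\beta'-\beta)/2$. The condition that $k=1$ misses is $\chi_2=1$.
- For $k=3$ we have $\tilde y=(2b_*-\beta-\beta')/3$. The condition that $k=1,2$ miss is $\chi_3=1$.
- No $k\ge4$ is first. Suppose, say, that $\tilde y>0$ and that $k=2,3$ miss. Then $\beta+2\tilde y\ge1>2b_*-1$, so $\beta+3\tilde y\ge2b_*+1$, and all later $k$ miss.

Adding the occurrences from the two ranges gives the table of Section I. ∎

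## V. The Corrected Kinetic Equation

### A. The correction in the time domain

The effect of inserting one collision is described by
$$\Delta_{\theta,u,\beta}(s)=Q_{\theta(\beta)}V_{\theta(\beta),0}(s)-V_{\theta,u}(s).$$
For a resonance $r=(\theta,j,u,w)$ and $k\ge1$, put
$$s_-=2\pi(k-1)+u,\qquad s_+=s_-+2\pi(j-1)+w,$$
$$I_m=\big[\,k>j,\ \text{ or }\ k=j\text{ and }w<(\tau_{m-1}\bmod2\pi)\,\big].$$
We define
$$\begin{aligned}\mathcal P^1_t\varphi=\nu\,\mathbb E\,[t_1<2\pi]\sum_{m,k\ge1}\sum_r\int d\omega_r\Big\{&e^{-\nu s_+}Q_{k\theta(\beta)}\Phi_uQ_{j\theta}\Phi_w\,\Delta_{\theta,w,\beta'}(t-t_m-s_+)\\&-I_m\,e^{-\nu s_-}Q_{k\theta}\Phi_u\,\Delta_{\theta,u,\beta}(t-t_m-s_-)\Big\}\varphi\,(Z(t_m-)).\end{aligned}\tag{15}$$
Only $t_m\le t$ and $j,k\le L$ contribute, and there are at most $CL^2$ such resonances. Hence $|\mathcal P^1_t\varphi|\lesssim1$.

To prove (3), condition the $m$th terms of (12) on $t_1,\dots,t_m$ and $b_1,\dots,b_{m-1}$, and fix $k_m=k\le L$. The variable $u_m$ carries the weight $\nu e^{-\nu\tau_m}du_m$, with $\tau_m=2\pi(k-1)+u_m+O(a)$. It ranges over $(0,2\pi)$ apart from end intervals of length $O(a)$.

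*Recollision.* Fix $\beta=b_m$ and take $b=b_{m+1}$. The two disks are disjoint, so the first return to $c_m$ is scheduled on orbit $J$, with impact parameter $B_J$. It comes a time $2\pi(J-1)+w_J+O(a)$ after $t_{m+1}$. It takes place if no trial collision intervenes, which supplies the remaining exponential factor.

By the strong Markov property, the difference in (12) may then be replaced by $Q_{\theta(B_J)}V^a_{B_J,0}-V^a_{b,\ell}$, with $\ell=w_J+O(a)$. This operator is taken at the remaining time and applied to $\varphi$ at the point of return. Let $F$ be the resulting integrand. Let $F_0$ be $\nu$ times the first term in braces in (15), applied to $\varphi$ at $Z(t_m-)$.

*Shadowing.* Fix $\beta=b_{m+1}$ and take $b=b_m$. The event $S_m$ requires either $J<k$, or $J=k$ with the stem reaching the trial disk. The latter condition is $w_J<\ell_{m-1}+\gamma_m+\gamma(B_J)$. The difference in (12) may be replaced by $V^a_{b,\ell_m}-Q_{\theta(\beta)}V^a_{\beta,0}$. Define $F$ and $F_0$ as before, now using the second term in braces, with its sign.

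In both cases (13) holds with
$$M\lesssim m\Big(\operatorname{dist}(t-t_m,\pi\mathbb Z)^{-1/2}+\operatorname{dist}(\tau_{m-1},\pi\mathbb Z)^{-1/2}\Big).$$
Indeed, the weights, times and phase points involved depend in a Lipschitz way on $\vartheta,u_m,w_J$, up to errors $O(ma)$. The function $\theta(\cdot)$ is Hölder continuous with exponent $\frac12$. Lemma 1 then controls the operators $V^a$ and gives the first term in $M$. The stem condition can differ from its counterpart in $I_m$ only if $\operatorname{dist}(\tau_{m-1},\pi\mathbb Z)\lesssim a+|w_J-w|$, which gives the second term.

Both singularities are integrable, so $\mathbb E\sum_{t_m\le t}M\lesssim1$. Apply Lemma 5, integrate over $d\beta/2$, and sum over $k$ and $m$. Restoring the histories with a degenerate waiting time changes the coefficient of $a\log(1/a)$ by $O(a)$. This proves (3) for Poisson centers.

### B. The Laplace transform

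We work on bounded uniformly continuous functions. Put $\Gamma=(z+\nu-\mathcal A)^{-1}$. Since $U_{2\pi}=\xi$,
$$\int_w^{2\pi}U_s\,ds=\Gamma(U_w-\xi),\qquad(1-\xi)\sum_{k\ge1}\xi^{k-1}Q_{k\theta}=1+T_\theta=Q_\theta(1+\xi T_\theta).\tag{16}$$
These formulas bound the norm of $\nu\Gamma(1+\bar T)$ by $\nu/(\nu+\operatorname{Re}z)<1$. Thus $\mathcal G=\sum_{m\ge0}(\nu\Gamma(1+\bar T))^m\Gamma$ exists. Summing over the legs that precede $t_m$ gives, for any test function $\psi$,
$$\mathbb E\,[t_1<2\pi]\sum_me^{-zt_m}\big[w<(\tau_{m-1}\bmod2\pi)\big]\,\psi(Z(t_m-))=\nu\mathcal G(U_w-\xi)\psi.\tag{17}$$

The part of $\widehat V_{\theta,u}$ without trial collisions is
$$\int_0^{2\pi-u}U_s\,ds+U_{2\pi-u}(1+T_\theta)\Gamma=(1+U_{2\pi-u}T_\theta)\Gamma.$$
By (16), each further leg contributes a factor $\nu(1+\bar T)\Gamma$. Hence
$$\widehat V_{\theta,u}=(1+U_{2\pi-u}T_\theta)\mathcal G,\qquad U_u\widehat\Delta_{\theta,u,\beta}=(U_uT_{\theta(\beta)}-\xi T_\theta)\mathcal G.\tag{18}$$
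For $Z$ itself, the first arc gives $(1-\xi)\Gamma$, and the further legs turn this into $(1-\xi)\mathcal G$. The particles still circling after time $2\pi$ add $\xi(z-\mathcal A)^{-1}$. This is the first formula in (4).

By (16)–(18), the two terms of (15) have the transforms
$$\nu^2\mathcal G\sum_r\xi^{j-1}\int d\omega_r\,(1+T_{\theta(\beta)})U_u\,Q_{j\theta}\,(U_wT_{\theta(\beta')}-\xi T_\theta)\,\mathcal G$$
and
$$-\nu^2\mathcal G\sum_r\xi^{j-1}\int d\omega_r\,(U_w+\xi T_\theta)\,Q_{j\theta}\,(U_uT_{\theta(\beta)}-\xi T_\theta)\,\mathcal G.$$
In the second, $k=j$ contributes $U_w-\xi$, and the terms $k>j$ contribute $\xi(1+T_\theta)$.

The table of multiplicities is invariant under the exchange $(u,\beta)\leftrightarrow(w,\beta')$. Make this exchange in the second expression and add it to the first. The result is $\mathcal G\mathcal K\mathcal G$, which proves (4).

### C. Non-overlapping disks

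We use the birth-and-death construction of Ferrari, Fernández and Garcia [14]. Points are born at rate $n$ per unit area and have independent exponential lifetimes of mean 1. A birth is accepted unless an accepted living point lies within distance $2a$. If $4\pi na^2<1$, this rule is well defined in the stationary state. The points alive at a fixed time form a Poisson process $\Pi$ of density $n$, and the accepted ones form the hard-disk Gibbs state of activity $n$.

The trajectories in the two configurations agree up to time $t$ if every disk of $\Pi$ that is hit is accepted. A disk can be rejected only if it overlaps another disk of $\Pi$, or if a point that has since died was within $2a$ at its birth. The dead points are independent of the living ones. The second possibility therefore has probability at most $4\pi na^2=O(a)$ per disk hit.

For the first possibility, consider the instant at which the disk is first hit. It overlaps an unexplored disk with conditional probability at most $4\pi na^2$. To overlap a disk hit earlier, it must be placed while the particle is within $3a$ of that disk's center.

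Let $N_t$ be the number of trial collisions before $t$. Up to time $t$ or its second mismatch, whichever comes first, $X$ consists of at most $L(N_t+2)$ arcs. It therefore spends time $O(a(N_t+1)^2)$ within $3a$ of earlier centers. The expected number of trial collisions at such times is $O(a)$. A second mismatch before $t$ also has probability $O(a)$, by Section III.

The two trajectories thus agree with probability $1-O(a)$. Conditioning on an uncovered starting point changes each law by $O(a)$. Finally, the Gibbs state has density $n(1+O(a))$, and changing $\nu$ by $O(a)$ changes the law of the trial collisions on $[0,t]$ by $O(a)$. It is therefore immaterial whether $n$ denotes activity or density. This completes the proof of the theorem. ∎

### D. The conductivity

On the function $\varphi=v$ all the operators act as numbers: $\mathcal A=i$, $Q_\theta=e^{i\theta}$ and $U_s=e^{-(z+\nu-i)s}$. For $\operatorname{Re}z>0$ the theorem gives
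$$\int_0^\infty e^{-zt}\,\mathbb E\big[v(t)\overline{v(0)}\big]dt=\frac\xi{z-i}+\frac{1-\xi}{z-i-\nu\bar T}+a\log\frac1a\,\frac{\mathcal K}{(z-i-\nu\bar T)^2}+O(a).\tag{19}$$
Here the implied constant depends only on $\nu$ and $\operatorname{Re}z$. By the Kubo formula, (19) determines the Ohmic and Hall conductivities at all frequencies with damping rate $\operatorname{Re}z$ [10]. The first two terms are those of Ref. [5].

The number $\mathcal K$ is a power series in $\kappa=U_\pi$, where $\kappa^2=\xi$. Using $\int\frac{db}2e^{ik\theta(b)}=-1/(4k^2-1)$, we find
$$\mathcal K=\nu^2\Big(-\frac89+\frac{136-20\sqrt2}{45}\,\kappa^2+O(\kappa^4)\Big).$$
The rational terms come from the backscattering resonance $(\pi,1,0,0)$, and the term with $\sqrt2$ comes from right-angle scattering. The first odd term is $-\frac83\nu^2\kappa^5$, from the resonance $(\pi,2,\pi,\pi)$. The corrected collision term thus contains delays of a half-integer number of cyclotron periods, whereas Eq. (1) contains only whole periods.

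For $t<2\pi$, only $r=(\pi,1,0,0)$ and $k=1$ contribute to (15), and
$$\mathbb E\big[v(t)\overline{v(0)}\big]=e^{(i-4\nu/3)t}\Big(1-\frac89\nu^2t\,a\log\frac1a\Big)+O(a).\tag{20}$$
The correction does not vanish, so the rate $a\log(1/a)$ cannot be improved. Testing against $v$ shows that the same is true in $L^1$, for initial data with nonzero mean velocity. In (20) the relaxation rate is multiplied by $1+\frac43na^2\log(1/a)$, in agreement with the coefficient found formally at zero field [4].

## VI. Conclusion

We have shown that the generalized Boltzmann equation is accurate to order $a\log(1/a)$ and no better, and we have computed the term of that order. It is produced by nearly periodic rosettes meeting a neighboring disk. Before one cyclotron period only backscattering contributes. At later times the other rational scattering angles enter in turn, together with pairs of disks one cyclotron diameter apart.

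Two questions remain. The remainder in (3) is allowed to grow with time, so (19) does not reach the undamped static conductivity; that would require control of the long-time tail. We have also not computed the term of order $a$. It should involve all the remote encounters of Section III B, and should distinguish overlapping from non-overlapping disks.

## Appendix

We first recall the geometry of a single disk, treated in Refs. [5,6], in complex notation. The orbit through $(x,v)$ has center $O=x+iv$. A disk touching the particle from the front has center $c=x-iae^{i\theta/2}v$ with $\theta\in(0,2\pi)$. Reflection gives $v'=e^{i\theta}v$ and $O'=x+iv'$. Therefore
$$c-O=-iv\,(1+ae^{i\theta/2}),\qquad c-O'=-iv'\,(1+ae^{-i\theta/2}).$$
With $b=\cos(\theta/2)$, write $1+ae^{i\theta/2}=\rho(b)e^{i\gamma(b)}$. Both orbit centers are at distance $\rho(b)$ from $c$, and
$$O'-c=e^{i(\theta-2\gamma)}(O-c).$$

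Seen from the orbit center, $c$ is an angle $\gamma$ ahead of the particle before the reflection, and an angle $\gamma$ behind it afterwards. This gives the return time $2\pi-2\gamma$. The function $\gamma$ vanishes at $\theta=0,2\pi$ and satisfies $|d\gamma/d\theta|\le Ca$. Hence $\theta\mapsto\vartheta=\theta-2\gamma$ is a diffeomorphism of $(0,2\pi)$ with derivative $1+O(a)$. During free motion a trial center rotates about $O$ at unit angular speed, so the area element is $\rho\,d\rho\,dt=a\,db\,dt$.

For two disks, place $c$ at the origin and the center of orbit $j$ at $O_j=-\rho e^{i\alpha}$, where $\alpha=j\vartheta$. Then $c'=-\rho+\rho'e^{-iu}$. The numbers $B_j$ and $w_j$ are defined by
$$c'-O_j=e^{i\alpha}\rho(B_j)e^{iw_j},$$
where the formula $\rho(B)^2=1+2aB+a^2$ is used also for $|B|\ge1$. This is Eq. (6). Taking squared moduli gives
$$2a(B_j-\beta)=4\rho\sin\frac\alpha2\,\Big(\rho\sin\frac\alpha2-\rho'\sin\Big(u+\frac\alpha2\Big)\Big).$$
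Equation (7) follows from the identities
$$\rho^2-\rho'^2=2a(b-\beta),\qquad\sin\Big(u+\frac\alpha2\Big)-\sin\frac\alpha2=2\sin\frac u2\,\cos\frac{u+\alpha}2 .$$
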